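\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\sinit}{\bar s}
\newcommand{\eb}{\bar\epsilon}
\newcommand{\mdp}{\mathsf{M}}
\newcommand{\app}{\mathit{Appear}}
\newcommand{\para}[1]{\smallskip\noindent{\bf #1.}}

\title{A Short Correctness Proof for Learning-Based Verification of Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Br\'azdil et al.\ introduced two simulation-driven algorithms that bound maximal reachability probabilities in Markov decision processes (MDPs) and collapse end components as they meet them. One reads the transition probabilities and converges almost surely. The other only samples the MDP and is probably approximately correct. We prove both theorems by one short argument, for arbitrary finite MDPs and with the original sampling parameters. The argument follows the gap between the upper and lower bounds along the Markov chain that is actually simulated. While the gap is large, every simulation has a fixed positive probability of doing something that can be done only boundedly often. The only results we import are the Bellman characterisation of the value and Hoeffding's inequality.
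\end{abstract}

\section{Introduction}

A system that combines random events with nondeterministic decisions is commonly described by a Markov decision process (MDP). Many verification questions about it come down to one number, the largest probability with which a set of target states can be reached. When the model is too large to build, or is only available as a simulator, it is natural to estimate this number from sampled paths.

Br\'azdil et al.~\cite{BCC14} showed how to do so with a stopping criterion. Their algorithms maintain an upper bound $U$ and a lower bound $L$, simulate the actions that look best under $U$, and collapse end components in which a simulation gets stuck. Their main results (Theorems~3 and~4 of~\cite{BCC14}) hold for all MDPs. With \emph{complete information}, on-the-fly bounded real-time dynamic programming (OBRTDP) converges almost surely. With \emph{limited information}, on-the-fly delayed Q-learning (ODQL) is probably approximately correct (PAC).

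The second result is the hard one. Its proof in~\cite{BCC14} builds an auxiliary MDP from the current estimates, compares it with the true MDP over a finite horizon, and bounds the number of exploratory phases by a Chernoff inequality. It concludes that the greedy strategy is nearly optimal, and then turns to $L$. End components are handled by coupling the run with a run on another MDP.

We show that none of these steps is needed. Call an action \emph{settled} if its gap $U-L$ exceeds the average gap of its successors by only a little. The proof consists of three observations.
\begin{enumerate}
\item If the gap in the initial state is large, then the simulation can reach an unsettled action or an end component that it cannot leave.
\item Whatever the simulation can reach, it reaches with probability bounded away from zero.
\item Both events consume a bounded resource: actions left to collapse, decrease of the total gap, or samples that the algorithm is willing to collect.
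\end{enumerate}
Hence the expected number of simulations is finite. The argument applies directly to the collapsed MDP, and the two algorithms differ only in the resource used.

The printed descriptions of the algorithms need some care. For ODQL we use the update rule from the appendix of~\cite{BCC14}, which is the one analysed there; the abbreviated rule in its main text fails if read literally. For OBRTDP we supply a condition on the length of simulations, a parameter that~\cite{BCC14} leaves open. Remarks~\ref{rem:k} and~\ref{rem:dql} give the details. Complete proofs are in the appendix.

\subsection{Related Work}

The closest work is the journal version~\cite{BCC25} of~\cite{BCC14}, an 82-page revision and extension that restructures the algorithms and keeps parts of the proof strategy. It points out that the original Chernoff bound is applied to dependent variables, and that the greedy strategy need not become nearly optimal, and it repairs the analysis. Our proof makes no claim about the quality of the greedy strategy, and it replaces the Chernoff step by linearity of expectation.

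Several ingredients are inherited. The bound on the number of updates, the induction that keeps the bounds valid, and the small Bellman residual after a failed update come from delayed Q-learning~\cite{SLWLL06} and its adaptation in~\cite{BCC14}. The pattern ``either the estimate is good or something is learned'' goes back to Kearns and Singh~\cite{KS02}, and was applied to real-time dynamic programming in~\cite{SLL06}. Propagating $U-L$ along greedy actions is the idea behind BRTDP~\cite{MLG05}. Estimates over $|S|$ steps like our Lemma~\ref{lem:gap} are used for interval iteration~\cite{HM18}, and in~\cite{BCC14} to compare $U$ with a value in the auxiliary MDP. Collapsing is due to de Alfaro~\cite{dA97}, and Lemma~\ref{lem:appear} follows the outline of the corresponding lemma in~\cite{BCC14}. Our contribution is to apply the estimate to $U-L$ in the simulated chain, which lets these pieces prove both theorems directly.

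Other guarantees for unbounded reachability concern different algorithms. The PAC methods of~\cite{FT14,AKW19} and the asymptotically optimal method of~\cite{PSBC26} estimate transition probabilities, which ODQL never does. The Q-learning method of~\cite{CB26} is model-free, but its guarantee is asymptotic and assumes that there are no non-trivial end components.

\section{Basics about MDPs and Learning Algorithms}

\subsection{Markov Decision Processes}

An MDP $\mdp=\langle S,\sinit,A,E,\Delta\rangle$ has finite sets $S$ of states and $A$ of actions, an initial state $\sinit$, and a set $E(s)$ of actions enabled in each state $s$. Every action $a$ belongs to exactly one state and has a successor distribution $\Delta(a)$. For a function $f$ on $S$ we write $\Delta_a f=\sum_t\Delta(a)(t)f(t)$.

Fix a target set $F\subseteq S$. Nothing after the first visit to $F$ matters, so we delete the actions of target states, and those of the sink state $0$ if one is designated. A state without actions is \emph{terminal}. We put $\max\emptyset=0$.

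\para{Values}
Let $V(s)$ be the supremum, over all strategies, of the probability of reaching $F$ from $s$, and let $V(a)=\Delta_aV$. We use the Bellman characterisation~\cite{Put94,BK08}: $V$ is the pointwise least function $f:S\to[0,1]$ such that
\begin{equation}\label{eq:bellman}
f=1\text{ on }F,\qquad f(s)\ge\Delta_a f\quad\text{for all }s\in S,\ a\in E(s).
\end{equation}

\para{End components}
An \emph{end component} (EC) is a pair $(R,B)$ of a non-empty set of states and a set of their actions, such that every state of $R$ has an action in $B$, all successors of these actions lie in $R$, and $B$ makes $R$ strongly connected. ECs obey a \emph{minimum principle}: if $f(s)\ge\Delta_af$ for all $s\in R$ and $a\in B\cap E(s)$, then $f$ is constant on $R$. Indeed, the set of minimisers of $f$ in $R$ is closed under $B$-successors.

\para{Constants}
Let $\epsilon,\delta\in(0,1]$ be the precision and the error tolerance. Let $n=|S|\ge2$, let $E_m\ge1$ bound every $|E(s)|$, and let $p_{\min}>0$ be a lower bound on the positive transition probabilities. Put
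\[
q=p_{\min}/E_m,\qquad \rho=q^n,\qquad \eta=\frac{\epsilon\rho}{2n}.
\]
These constants, and $|A|$, always refer to the input MDP.

\subsection{Learning Algorithms for MDPs}

A learning algorithm stores numbers $U(a)$ and $L(a)$, initially $1$ and $0$. For $X\in\{U,L\}$ we set $X(s)=1$ on $F$ and $X(s)=\max_{a\in E(s)}X(a)$ elsewhere. The \emph{gap} of a state or action is $g=U-L$, and the algorithm stops once $g(\sinit)<\epsilon$. The bounds are \emph{sound} if $L(a)\le V(a)\le U(a)$ for all $a$.

\begin{definition}
An algorithm \emph{converges almost surely} if it stops with sound bounds with probability $1$. It is \emph{PAC} if it does so with probability at least $1-\delta$.
\end{definition}

With \emph{complete information} the algorithm may read $\Delta$. With \emph{limited information} it knows $p_{\min}$, $E_m$ and a bound $K\ge n$. It can then only simulate $\mdp$ from $\sinit$, seeing each visited state, its actions, and whether it is a target.

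We use Hoeffding's inequality~\cite{Hoe63} in this form: the mean of $m$ i.i.d.\ variables with values in $[0,1]$ differs from its expectation by more than $x$ with probability at most $2e^{-2mx^2}$.

\section{MDPs without End Components}

This section describes the algorithms as they work in the absence of ECs. Its two lemmas are stated so that they also apply in Section~\ref{sec:ec}.

\subsection{The framework}

An action $a\in E(s)$ is \emph{greedy} if $U(a)=U(s)$. The \emph{greedy chain} picks a greedy action uniformly at random, moves to a successor according to $\Delta$, and stops in terminal states. A run of an algorithm is a sequence of \emph{episodes}. Each episode fixes the greedy chain of the current $U$, samples a path of it from $\sinit$, and updates the bounds of the actions played.

An action $a$ is \emph{settled} if $g(a)\le\Delta_ag+\eta$.

\begin{lemma}\label{lem:gap}
Suppose that the greedy chain started in $\sinit$ can play only settled actions. Suppose also that, from every state it can reach, it hits a terminal state within $n$ steps with probability at least $\rho$. Then $g(\sinit)\le\epsilon/2$.
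\end{lemma}

Without ECs, the second hypothesis holds automatically (see Lemma~\ref{lem:hit}), so a large gap exposes an unsettled action. The next lemma turns such opportunities into termination.

\begin{lemma}\label{lem:count}
Suppose that at most $N$ episodes of any run are called \emph{productive}. Consider a class of episodes in which membership is known when an episode begins. If each episode of the class is productive with probability at least $p>0$, given the history before it, then the expected number of episodes in the class is at most $N/p$.
\end{lemma}

\subsection{Instantiations: BRTDP and DQL}\label{sec:rules}

\para{BRTDP}
An update of $a$ sets $U(a):=\Delta_aU$ and $L(a):=\Delta_aL$.

\para{DQL}
Averages are estimated from batches of $m$ samples, with a safety margin $\eb$. For each action $a$ and each $X\in\{U,L\}$ there is an \emph{estimator} $(a,X)$, which is awake or asleep, and initially awake. Suppose that $a$ is played and leads to $t$.
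\begin{itemize}
\item An awake estimator adds $X(t)$ to its batch. (Only the sum and the size are stored.) When the batch has $m$ entries, with mean $\mu$, it is \emph{tested} and emptied:
\[
\begin{array}{ll}
\text{if }X=U\text{ and }\mu\le U(a)-2\eb,&\text{ then }U(a):=\mu+\eb;\\[2pt]
\text{if }X=L\text{ and }\mu\ge L(a)+2\eb,&\text{ then }L(a):=\mu-\eb.
\end{array}
\]
A successful test is a \emph{change}, and so is each collapse in Section~\ref{sec:ec}. After a failed test, the estimator falls asleep if no change has happened after its previous test (or since the start, if there was none).
\item A sleeping estimator discards $t$. It wakes up if a change has happened after its last test.
\end{itemize}
The changes divide a run into \emph{periods}. Call $(a,X)$ \emph{confirmed} if it has completed a batch such that, since that batch began, $X$ has not changed and nothing has been collapsed. We use only two properties of the sleeping rule.
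\begin{description}
\item[(F1)] Whether a play contributes to a batch is decided before its outcome is drawn.
\item[(F2)] In one period, an estimator $(a,X)$ begins at most two batches, and at most $2m$ plays of $a$ find it unconfirmed.
\end{description}
Property (F1) is clear. For (F2), an estimator that sleeps and has no reason to wake up is already confirmed. Any other estimator needs at most $m$ plays to wake up or to finish a pending batch. After $m$ more plays in the period it is confirmed, and after at most one further batch it sleeps until the period ends. The same reasoning applies if an estimator disregards changes of the other bound, as the estimators in~\cite{BCC14} partly do.

\section{Unrestricted MDPs}\label{sec:ec}

An EC can keep the upper bound from moving. For example, an action $a$ that loops on its state keeps $U(a)=1$ under both update rules, whatever the value of that state. The algorithms therefore collapse ECs.

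\para{Collapsing states}
The algorithms work on a \emph{quotient} of $\mdp$. Its states are the \emph{blocks} of a partition of $S$, initially the singletons. The set $E'(C)$ of actions of a block $C$ consists of those actions of its members that have not been \emph{removed}. To collapse an EC $(R,B)$ of the quotient is to merge the blocks in $R$ and remove the actions in $B$. The numbers $U(a)$ and $L(a)$ are kept. A new block without actions is terminal, and both its bounds are $0$. Every collapse removes an action, so there are at most $|A|$ collapses.

From now on, bounds of states, gaps and the greedy chain refer to the quotient. We view a function on blocks as a function on $S$, so $\Delta_af$ keeps its meaning. The function $V$ is always the value in $\mdp$. The next three lemmas and the corollary assume that only ECs have been collapsed.

\begin{lemma}\label{lem:quot}
(a) A block created by a collapse forms an EC of $\mdp$ with its removed actions.
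(b) If $s$ lies in a non-target block $C$, then $V(s)=\max_{a\in E'(C)}V(a)$. In particular, sound bounds satisfy $L\le V\le U$ on $S$.
\end{lemma}

Part (a) allows the quotient to be simulated with limited information. To play $a\in E'(C)$, play removed actions uniformly at random until the state owning $a$ is reached, which happens almost surely. These auxiliary steps are not counted and are not shown to the estimators.

\begin{lemma}\label{lem:hit}
If the greedy chain, started in some block, can reach a given set of blocks or can play a given action, then it does so within $n$ steps with probability at least $\rho$.
\end{lemma}

A \emph{trap} is a non-terminal bottom strongly connected component of the greedy chain, together with its greedy actions. A trap is an EC of the quotient, and from every block the chain can reach a terminal block or a trap. If no trap is reachable from $\sinit$, then Lemma~\ref{lem:hit} supplies the second hypothesis of Lemma~\ref{lem:gap}. This gives the statement on which both theorems rest.

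\begin{corollary}\label{cor:progress}
If $g(\sinit)\ge\epsilon$, then the greedy chain started in $\sinit$ can reach a trap or can play an unsettled action.
\end{corollary}

\para{Identifying ECs from simulations}
Episode $i$ is \emph{cut off} if its path $\omega$ contains $k_i$ states and has not reached a terminal block. Let $\app(\omega,\ell)$ consist of the actions played more than $\ell$ times in $\omega$, together with their blocks. Fix $\kappa\ge nE_m+1$ and put $c=\exp(-q^\kappa/\kappa)$.

\begin{lemma}\label{lem:appear}
Let $\ell\ge\kappa$ be an integer and $k_i=3\ell^3$. Given the history before episode $i$, the probability that it is cut off and $\app(\omega,\ell)$ is not a trap is at most $2\ell^3c^\ell$.
\end{lemma}

Algorithm~\ref{alg} shows both algorithms.

\begin{algorithm}[t]
\caption{OBRTDP and ODQL, after~\cite{BCC14}}\label{alg}
\begin{algorithmic}[1]
\For{$i=1,2,\dots$, as long as $g(\sinit)\ge\epsilon$}
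\State fix the greedy chain of the current quotient and the current $U$
\State sample its path $\omega$ from $\sinit$ until a terminal block or the cut-off $k_i$
\Statex \qquad\quad ODQL: hand each step to the two estimators of its action as it is drawn
\If{$\omega$ reached a terminal block}
\State OBRTDP: update the actions of $\omega$, from last to first
\Else
\State OBRTDP: collapse the ECs that are maximal among those with all blocks on $\omega$
\State ODQL: collapse $\app(\omega,\ell_i)$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Complete information}

For OBRTDP an episode is productive if it collapses an EC or lowers $\sum_ag(a)$ by more than $\eta$. The bounds move monotonically, so this happens boundedly often.

\begin{theorem}\label{thm:brtdp}
OBRTDP converges almost surely on every MDP, for any finite cut-offs such that $k_i>n^2$ for infinitely many $i$.
\end{theorem}

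\begin{remark}\label{rem:k}
The condition covers every unbounded sequence, and the value $3\ell^3$ with $\ell\ge\kappa$ suggested in~\cite{BCC14}. The proof there uses only $k_i\ge n$, but a quadratic bound is necessary. Consider a path $s_1\to\dots\to s_r$ starting in $\sinit=s_1$, where $s_r$ moves uniformly to one of $t_1,\dots,t_r$ and each $t_j$ returns to $s_1$. The only EC contains all $2r$ states, and a path that covers it has at least $r(r+1)$ states. With smaller cut-offs nothing is ever collapsed or updated.
\end{remark}

\subsection{Limited information}

We take the parameters of~\cite{BCC14}, or any more conservative ones:
\begin{gather}
0<\eb\le\frac{\epsilon\rho}{12n}=\frac\eta6,\qquad
m\ge\frac1{2\eb^2}\ln\frac{24\,n|A|\,(1+n|A|/\eb)}{\delta},\label{eq:m}\\
k_i=3\ell_i^3,\qquad\ell_i\ge\kappa,\qquad
2\ell_i^3c^{\ell_i}q^{-\kappa}\le\delta/2^{i+1}.\label{eq:l}
\end{gather}
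An algorithm with limited information meets these conditions by using $K$ in place of $n$ and $KE_m$ in place of $|A|$. Here an episode is productive if it is cut off or feeds an unconfirmed estimator. With high probability, an action whose two estimators are confirmed is settled, so Corollary~\ref{cor:progress} applies again.

\begin{theorem}\label{thm:dql}
With parameters satisfying \eqref{eq:m} and \eqref{eq:l}, ODQL is PAC on every MDP.
\end{theorem}

\begin{remark}\label{rem:dql}
The DQL update appears twice in~\cite{BCC14}. The short form (Algorithm~3 there) cannot be meant literally. On the deterministic MDP $\sinit\to s\to0$, the first successful update at $s$ makes the condition LEARN false at $\sinit$ just when its counter equals $m$. The counter then passes $m$, and the bounds at $\sinit$ never move. The analysis in~\cite{BCC14} is carried out for the full form (Algorithm~6 there, with its accompanying description), which processes all steps in chronological order. That is the rule of Section~\ref{sec:rules}. We have made explicit that a collapse, which can alter the bounds of states, counts as a change. We make no claim about variants of ODQL that process paths backwards.
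\end{remark}

\section{Conclusions}

Both theorems follow from one inequality for the gap along the greedy chain and from counting productive episodes. For ODQL, it remains only to bound the probability of an inaccurate batch or a misidentified trap. The proof does not make ODQL faster: the batch size is still exponential in the number of states.

\appendix

\section{Proofs of Lemmata \ref{lem:gap} and \ref{lem:count}: Gaps and Counting}

\begin{proof}[of Lemma~\ref{lem:gap}]
Let $a$ be a greedy action of a reachable state $s$. Since $U(s)=U(a)$ and $L(s)\ge L(a)$, we have
\[
g(s)\le g(a)\le\Delta_ag+\eta .
\]
Let the chain idle in terminal states, where $g=0$. Then each step lowers the expected gap by at most $\eta$. Let $G$ be the largest gap of a reachable state; $G\ge0$ because a terminal state is reachable. Running the chain for $n$ steps from a state with gap $G$ gives $G\le n\eta+(1-\rho)G$. Hence $G\le n\eta/\rho=\epsilon/2$. \qed
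\end{proof}

\begin{proof}[of Lemma~\ref{lem:count}]
Let $H_i$ be the event that episode $i$ begins and belongs to the class. Then $N\ge\sum_i\Pr(H_i\text{ and episode $i$ is productive})\ge p\sum_i\Pr(H_i)$. \qed
\end{proof}

\section{Proofs of Lemmata \ref{lem:quot}, \ref{lem:hit} and \ref{lem:appear}: Collapsing and Identifying ECs}

\begin{proof}[of Lemma~\ref{lem:quot}]
(a) Use induction on the collapses. When $(R,B)$ is collapsed, the actions in $B$ lead into the new block, and the actions removed earlier stay in their old blocks. Every state of the new block has one of these actions. A $B$-path between old blocks lifts to a path between any of their states, because each old block is a singleton or is strongly connected by its removed actions.

(b) Let $w=\max_{a\in E'(C)}V(a)$. By (a), \eqref{eq:bellman} and the minimum principle, $V$ is constant on $C$. By \eqref{eq:bellman}, this constant is at least $w$. Let $f$ equal $w$ on $C$ and $V$ elsewhere. Then $f\le V$, so $f$ satisfies \eqref{eq:bellman} outside $C$. Inside $C$, a removed action has $\Delta_af=w$, and any other action has $\Delta_af\le V(a)\le w$. Thus $f$ satisfies \eqref{eq:bellman}, and $V\le f$ by minimality. \qed
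\end{proof}

\begin{proof}[of Lemma~\ref{lem:hit}]
A block $C$ has at most $E_m^{|C|}$ actions. This is clear if $C$ was never collapsed. Otherwise each of its states has lost an action, so at most $|C|(E_m-1)\le E_m^{|C|}$ remain. Every possible step from $C$ therefore has probability at least $p_{\min}/E_m^{|C|}\ge q^{|C|}$. A shortest path that achieves the goal takes at most one step from each block. It has at most $n$ steps, and its probability is at least $\prod_Cq^{|C|}=\rho$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:appear}]
By Lemma~\ref{lem:hit}, a goal that stays achievable until it is achieved is missed for $\ell$ steps with probability at most
\[
(1-\rho)^{\lfloor\ell/n\rfloor}\le e^{1-\rho\ell/n}\le3c^\ell .
\]
Apply this first to the goal of entering a terminal block or a trap in the first $\ell$ steps. If a trap is entered, apply it to playing each action of that trap in each of the next $\ell+1$ windows of $\ell$ steps. All these windows fit before the cut-off. Since $|A|\le\ell-1$, there are at most $1+|A|(\ell+1)\le\ell^2$ goals. So some goal is missed with probability at most $3\ell^2c^\ell\le2\ell^3c^\ell$.

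If no goal is missed and the episode is cut off, then each action of the trap is played more than $\ell$ times, and every other action at most $\ell$ times. So $\app(\omega,\ell)$ is the trap. \qed
\end{proof}

\section{Proof of Theorem~\ref{thm:brtdp}: Correctness of OBRTDP}

\para{Soundness}
Only ECs are collapsed. By Lemma~\ref{lem:quot}, sound bounds satisfy $\Delta_aL\le V(a)\le\Delta_aU$, so updates keep them sound.

\para{Monotonicity}
We claim that $U$ never increases and $L$ never decreases, on actions and on $S$. Suppose this has held so far. Each $U(a)$ is either $1$ or an earlier value of $\Delta_aU$, so $U(a)\ge\Delta_aU$. Likewise $L(a)\le\Delta_aL$. Hence an update preserves the claim.

Now let $(R,B)$ be collapsed into a block $W$. By the minimum principle, $U$ is constant on $R$, and removing actions cannot raise it. For $L$, let $\lambda$ be the largest value $L(a)$ among all actions of states in $W$, removed or not. It suffices to show $L(W)=\lambda$, and we may assume $\lambda>0$. Consider the first of these actions to have been assigned the value $\lambda$. Just before that assignment, $L<\lambda$ held on $W$, so this action has a successor outside $W$. By Lemma~\ref{lem:quot}(a) it is not removed, and so $L(W)=\lambda$.

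\para{Termination}
Call an episode productive if it collapses an EC or lowers $\sum_ag(a)$ by more than $\eta$. This sum stays in $[0,|A|]$ and never increases, so at most $|A|+|A|/\eta$ episodes are productive. Consider an episode with $k_i>n^2$. It begins with $g(\sinit)\ge\epsilon$, so Corollary~\ref{cor:progress} leaves two cases.
\begin{itemize}
\item \emph{A trap is reachable.} Apply Lemma~\ref{lem:hit} to its blocks one after another. With probability at least $\rho^n$, the path visits all of them within $n^2$ steps. It is then cut off and contains all blocks of an EC, so a collapse takes place.
\item \emph{No trap is reachable, and an unsettled action $a$ can be played.} With probability at least $\rho^2\ge\rho^n$, the path plays $a$ and then reaches a terminal block, within $2n\le n^2$ steps in total. The update of $a$ sets $g(a)$ to $\Delta_ag$, which has not increased since the episode began. So $g(a)$ drops by more than $\eta$.
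\end{itemize}
By Lemma~\ref{lem:count}, almost surely only finitely many episodes with $k_i>n^2$ begin. An infinite run would contain infinitely many of them, so the algorithm stops almost surely. \qed

\section{Proof of Theorem~\ref{thm:dql}: Correctness of ODQL}

Consider a batch of an estimator $(a,X)$, with sampled successors $t_1,\dots,t_m\in S$. Let $X^\circ$ be the function $X$ on $S$ just before $t_1$ is drawn. The batch is \emph{accurate} if
\[
\Bigl|\frac1m\sum_{j=1}^mf(t_j)-\Delta_af\Bigr|\le\eb\qquad\text{for both }f=V\text{ and }f=X^\circ .
\]
An \emph{error} occurs when the algorithm is about to test an inaccurate batch, or to collapse something that is not a trap of the current episode's chain. For the analysis, halt the run at its first error. The halted run collapses only ECs, so the lemmas of Section~\ref{sec:ec} apply to it, and each of its episodes is almost surely finite. If no error occurs, it coincides with the real run.

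\para{Errors have probability at most $\delta$}
A successful test moves a bound by at least $\eb$, always in the same direction and within $[0,1]$. So there are at most $2|A|/\eb+|A|$ changes, and hence at most $3|A|/\eb$ periods. By (F2), each of the $2|A|$ estimators begins at most $6|A|/\eb$ batches.

Fix an estimator and an index $r\le6|A|/\eb$. Condition on the history just before the first sample of its $r$-th batch is drawn; this determines $X^\circ$. By (F1), each sample of the batch has law $\Delta(a)$ given everything before it. If the batch is never completed, fill it up with fresh independent samples. The $m$ samples are then i.i.d. By Hoeffding's inequality and \eqref{eq:m}, the batch is inaccurate with probability at most
\[
4e^{-2m\eb^2}\le\frac{\delta\,\eb}{6n^2|A|^2}.
\]
Summing over at most $12|A|^2/\eb$ batches gives $2\delta/n^2\le\delta/2$. By Lemma~\ref{lem:appear} and \eqref{eq:l}, wrong collapses contribute at most $\sum_{i\ge1}\delta/2^{i+1}=\delta/2$.

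\para{The halted run is sound}
Suppose the bounds have been sound so far. By Lemma~\ref{lem:quot}, each entry of a batch of $(a,U)$ is at least the corresponding $V(t_j)$. The batch is accurate, so a successful test assigns
\[
U(a)=\mu+\eb\ge\frac1m\sum_jV(t_j)+\eb\ge V(a).
\]
The case of $L$ is symmetric, and collapses do not alter the bounds of actions.

\para{Confirmed actions are settled}
If $(a,X)$ is confirmed, then it has completed an accurate batch that was collected with the current function $X=X^\circ$ and failed its test. If both estimators of $a$ are confirmed, this gives
\[
U(a)<\Delta_aU+3\eb\qquad\text{and}\qquad L(a)>\Delta_aL-3\eb .
\]
Subtracting, $g(a)<\Delta_ag+6\eb\le\Delta_ag+\eta$.

\para{Termination}
Call an episode productive if it is cut off, ends in an error, or plays an action while one of its estimators is unconfirmed. There are at most $|A|$ collapses and one error. So by (F2), the number of productive episodes is at most
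\[
N=|A|+1+2|A|\cdot2m\cdot3|A|/\eb .
\]
Every episode begins with $g(\sinit)\ge\epsilon$. By Corollary~\ref{cor:progress} and Lemma~\ref{lem:hit}, with probability at least $\rho$ its path, within $n$ steps, enters a trap or plays an action $a$ that was unsettled when the episode began. In the first case the episode is cut off. In the second case some estimator of $a$ was unconfirmed when the episode began, and it stays so until $a$ is played. Either way the episode is productive, as it is if an error halts it earlier.

By Lemma~\ref{lem:count}, the halted run has at most $N/\rho$ episodes in expectation, so it ends almost surely. With probability at least $1-\delta$ it does not end in an error. In that case ODQL itself stops, with sound bounds and
\[
L(\sinit)\le V(\sinit)\le U(\sinit)<L(\sinit)+\epsilon .
\]
This proves the theorem. \qed

\end{document}
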